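\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{A short proof of the stability theorem\\ for magnetic vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{rem}{Remark}
\newtheorem{prop}{Proposition}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Gustafson and Sigal on the
$n$-vortices of the magnetic Ginzburg-Landau equations: the $\pm1$-vortex is
linearly stable for every coupling constant $\lambda>0$, while for $|n|\geq2$
the $n$-vortex is stable if $\lambda<1$ and unstable if $\lambda>1$.
For each Fourier block of the linearized operator we write down a positive
vector whose image has a pointwise sign. One integration by parts then gives
both stability and instability.
\end{abstract}

\tableofcontents

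\section{Introduction}

This paper gives an elementary proof of the linear stability theorem for
magnetic (Abelian Higgs) vortices. The energy of an order parameter
$\psi:\R^2\to\C$ and a vector potential $A:\R^2\to\R^2$ is
\begin{equation}
\label{eq:energy}
  E(\psi,A)=\frac12\int_{\R^2}\Big\{|\nabla_A\psi|^2+(\nabla\times A)^2
  +\frac{\lambda}{4}(|\psi|^2-1)^2\Big\},
\end{equation}
where $\nabla_A=\nabla-iA$, $\nabla\times A=\partial_1A_2-\partial_2A_1$ and
$\lambda>0$. Its Euler-Lagrange equations are the {\em Ginzburg-Landau} (GL)
equations. The ranges $\lambda<1$ and $\lambda>1$ model superconductors of
type I and type II. The energy is unchanged by translations and by the
{\em gauge transformations} $(\psi,A)\mapsto(e^{i\gamma}\psi,A+\nabla\gamma)$.

An {\em $n$-vortex} is a critical point of degree $n\neq0$ of the form
\begin{equation}
\label{eq:vortex}
  \psi=f(r)e^{in\theta},\qquad A=\frac{n\,a(r)}{r}\,\hat\theta,
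\end{equation}
where $(r,\theta)$ are polar coordinates, with unit vectors $\hat r,\hat\theta$.
Let $L$ be the Hessian of $E$ at the $n$-vortex, viewed as an operator on the
real Hilbert space
\[
  X=L^2(\R^2;\C)\oplus L^2(\R^2;\R^2),
\]
and let $Z_{sym}\subset X$ be the space of zero-modes generated by the
symmetries. The vortex is called {\em stable} if $L|_{Z_{sym}^\perp}\geq c$
for some $c>0$, and {\em unstable} if $L$ has a negative eigenvalue.

\begin{thm}[Gustafson-Sigal \cite{gs}]
\label{thm:main}
\mbox{}
\begin{enumerate}
\item (Fundamental vortices) If $|n|=1$, the $n$-vortex is stable for every
$\lambda>0$.
\item (Higher-degree vortices) If $|n|\geq2$, the $n$-vortex is stable when
$\lambda<1$ and unstable when $\lambda>1$.
\end{enumerate}
\end{thm}

The theorem was conjectured by Jaffe and Taubes \cite{jt}. Bogomolnyi
\cite{bog} had argued for the instability, and it was proved for large
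$\lambda$ in \cite{abg}.

The proof in \cite{gs} splits the gauge-fixed Hessian into $4\times4$ radial
operators $L_m$, $m\geq0$, and treats them by different methods. For $L_0$ it
uses the radial minimality of the vortex, a Fredholm index computation, a
maximum principle for systems, and the derivative of the vortex with respect
to $\lambda$. For $L_1$ it uses Perron-Frobenius theory. For $|n|\geq2$ it
deforms the factorization of $L_m$ available at $\lambda=1$, and then studies
the spectrum of the remainder, a scalar operator with a degenerate leading
coefficient.

Two of these steps have recently been simplified. Murakami \cite{m1} proves
positivity of the radial Hessian, which is one half of $L_0$, using a positive
vector built from the radial derivatives of the profiles. Wang, Wei and Ye
\cite{wwy}, in their work on the $2$-vortex, treat $L_1$ by a ground state
identity. For the instability they rely on the factorization of \cite{gs}, and
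we know of no proof of the second part of theorem~\ref{thm:main} that avoids
it. Murakami \cite{m2} has also shown, by a much longer argument, that the
$1$-vortex minimizes $E$ among all fields of degree one.

In the proof below, the ground state identity replaces all the tools of
\cite{gs} listed above. The off-diagonal entries of $L_m$ are non-positive, so
it is enough to find a positive vector $W$ for which $L_mW$ has a sign. If $T$
denotes the translational zero-mode, we show that, component by component,
\begin{equation}
\label{eq:summary}
  L_0(rT)>0,\qquad L_1T=0,\qquad L_mW^{(m)}=(s_m,0,0,0)\quad(m\geq2),
\end{equation}
where the function $s_m$ has the sign of $1-\lambda$ at every point. Thus the
same vector $W^{(m)}$ is a supersolution when $\lambda<1$ and a subsolution
when $\lambda>1$.

To our knowledge, the last relation in (\ref{eq:summary}) is new, as is the
inequality behind it (the second one in proposition~\ref{prop:sign}). The other
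ingredients are not. For $m\leq |n|$ the vectors $W^{(m)}$ are the trial
functions of \cite{bog,gs}. The gauge fixing (see also \cite{s}), the block
decomposition, the first inequality in proposition~\ref{prop:sign}, and the
comparison of $L_m$ with $L_1$ for $|n|=1$ come from \cite{gs}. The use of
$rT$ is the idea of \cite{m1}, applied to all four components of $L_0$. The
ground state identity goes back to Jacobi and Picone; see \cite{mi,dfk} for
such arguments for non-magnetic vortices, and \cite{sw} for supersolutions of
cooperative systems. We prove each of these ingredients here. The only result
on vortices that we quote is the existence theorem.

Section~\ref{sec:vortex} contains the inequalities for the vortex profiles.
Sections~\ref{sec:lin} and~\ref{sec:block} carry out the standard reduction to
the operators $L_m$. The two parts of theorem~\ref{thm:main} are proved in
sections~\ref{sec:fund} and~\ref{sec:high}.

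\section{The vortex profiles}
\label{sec:vortex}

Here we recall the basic properties of $f$ and $a$, and prove the two
inequalities that distinguish $\lambda<1$ from $\lambda>1$. The symmetry
$(\psi,A)\mapsto(\bar\psi,-A)$ reverses the degree, so we take $n\geq1$ from
now on.

\subsection{Existence and the radial equations}

\begin{thm}[Existence; \cite{p,bc}]
\label{thm:exist}
For each $n\geq1$ and $\lambda>0$, the GL equations have a smooth solution of
the form (\ref{eq:vortex}) such that
\begin{enumerate}
\item $0<f<1$, $0<a<1$, $f'>0$ and $a'>0$ on $(0,\infty)$;
\item $f=O(r^n)$ and $a=O(r^2)$ as $r\to0$;
\item $1-f$, $1-a$, $f'$ and $a'$ decay exponentially as $r\to\infty$.
\end{enumerate}
\end{thm}
Detailed proofs of the three properties can also be found in
\cite[Lemmas 2.1 and 2.2]{m1}. We shall not need the fact that the solution
minimizes the radial energy.

Introduce the positive, exponentially decaying functions
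\[
  b=\frac{n(1-a)}{r},\qquad h=\nabla\times A=\frac{na'}{r},\qquad
  k=\frac{\lambda}{2}(1-f^2).
\]
Note that $k'=-\lambda ff'$. With $\Delta_r=\partial_r^2+r^{-1}\partial_r$, the
GL equations take the form
\begin{equation}
\label{eq:f}
  \Delta_rf=(b^2-k)f,
\end{equation}
\begin{equation}
\label{eq:bh}
  b'+\frac{b}{r}=-h,\qquad h'=-f^2b.
\end{equation}

\subsection{Two inequalities}

\begin{prop}
\label{prop:sign}
Let $\lambda\neq1$, and set
\[
  \delta=f'-bf,\qquad N=hf'-kbf.
\]
Then $(1-\lambda)\delta>0$ and $(1-\lambda)N>0$ on $(0,\infty)$.
\end{prop}
{\em Proof:}
Let $\rho(r)=\exp(-\int_r^\infty b)$, so that $0<\rho<1$ and $\rho'=b\rho$.
From (\ref{eq:f}) and (\ref{eq:bh}),
\[
  (r\rho\delta)'=r\rho f(h-k),\qquad (h-k)'=f\,[\delta-(1-\lambda)f'].
\]
The function $\phi=(1-\lambda)r\rho\delta$ tends to zero at $0$ and at $\infty$.
If it is not everywhere positive, it attains a non-positive minimum. At that
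point $h=k$, and so
\[
  \phi''=r\rho f^2\,[(1-\lambda)\delta-(1-\lambda)^2f']<0,
\]
which is impossible. This proves the first inequality.

The same equations give
\[
  N'+\frac{N}{r}=b\,[hbf-kf'-(1-\lambda)f^2f'].
\]
Since $hbf-kf'=N-(h+k)\delta$, this can be written as
\[
  \Big(\frac{rN}{\rho}\Big)'
  =-\frac{rb}{\rho}\,\big[(h+k)\delta+(1-\lambda)f^2f'\big].
\]
By the first inequality, $(1-\lambda)rN/\rho$ is strictly decreasing. It tends
to zero at infinity, so it is positive. $\Box$

\section{The Hessian}
\label{sec:lin}

In this section we write down the Hessian and fix the gauge.

\subsection{The quadratic form and its zero-modes}

For $\alpha=(\xi,B)$, the second derivative of $E(\psi+t\xi,A+tB)$ at $t=0$ is
\begin{multline*}
  Q(\alpha)=\int_{\R^2}\Big\{|\nabla_A\xi-iB\psi|^2
  +2B\cdot\Im(\overline{\nabla_A\psi}\,\xi)+(\nabla\times B)^2\\
  +\lambda(\Re\,\bar\psi\xi)^2-k|\xi|^2\Big\}.
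\end{multline*}
The operator $L$ is the self-adjoint operator of this form. The form domain
consists of the $\alpha\in X$ with $\nabla\xi$ and $\nabla\times B$ in $L^2$,
and $H^1$ is dense in it by mollification.

Differentiating the GL equations along the symmetries shows that
\[
  G\gamma=(i\gamma\psi,\nabla\gamma)\qquad\mbox{and}\qquad
  (\partial_j\psi,\partial_jA)
\]
solve the linearized equations. The space $Z_{sym}$ is spanned by those
combinations of them that lie in $X$. In particular, it contains $G\gamma$ for
$\gamma\in C_c^\infty(\R^2;\R)$, and the translational modes
$T_j=(\partial_j\psi,\partial_jA)-GA_j$. In terms of the standard basis
$e_1,e_2$ of $\R^2$,
\[
  T_1=\big((\nabla_A\psi)_1,\;he_2\big),\qquad
  T_2=\big((\nabla_A\psi)_2,\;-he_1\big).
\]

\subsection{Fixing the gauge}

The formal adjoint of $G$ is $G^*\alpha=\Im(\bar\psi\xi)-\nabla\cdot B$, and
$G^*G=-\Delta+f^2$. For $\alpha\in H^1$ put
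$\tilde Q(\alpha)=Q(\alpha)+\|G^*\alpha\|^2$. Expand the squares, and integrate
by parts using
$\nabla\Im(\bar\psi\xi)=\Im(\overline{\nabla_A\psi}\,\xi)+\Im(\bar\psi\nabla_A\xi)$.
The result is
\begin{multline}
\label{eq:Qt}
  \tilde Q(\alpha)=\int_{\R^2}\Big\{|\nabla_A\xi|^2+|\nabla B|^2
  +\lambda(\Re\,\bar\psi\xi)^2+(\Im\,\bar\psi\xi)^2+f^2|B|^2\\
  -k|\xi|^2+4B\cdot\Im(\overline{\nabla_A\psi}\,\xi)\Big\}.
\end{multline}

\begin{prop}
\label{prop:gauge}
\mbox{}
\begin{enumerate}
\item If $\tilde Q\geq0$ on $H^1$, and $\tilde Q(\alpha)=0$ only for
$\alpha\in{\rm span}\{T_1,T_2\}$, then the vortex is stable.
\item If $\tilde Q$ takes a negative value, then the vortex is unstable.
\end{enumerate}
\end{prop}
{\em Proof:}
Let $\tilde L$ be the self-adjoint operator of $\tilde Q$. The last five terms
in (\ref{eq:Qt}) add up to at least $(\min(1,\lambda)-\epsilon(x))|\alpha|^2$,
where $\epsilon$ is bounded and tends to zero at infinity. Multiplication by
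$\epsilon$ is compact from $H^1$ to $L^2$. By Weyl's theorem, the spectrum of
$\tilde L$ below $\min(1,\lambda)$ is therefore discrete.

In the first case it follows that $\tilde L\geq c>0$ on $\{T_1,T_2\}^\perp$.
Let $\alpha\perp Z_{sym}$ belong to the domain of $Q$. Then $G^*\alpha=0$, so
$\nabla\cdot B\in L^2$ and $\alpha\in H^1$. Hence
$Q(\alpha)=\tilde Q(\alpha)\geq c\|\alpha\|^2$.

In the second case $\tilde L\alpha=\mu\alpha$ for some $\mu<0$ and
$\alpha\neq0$. Pair this equation with $G\gamma$, $\gamma\in C_c^\infty$
(compare \cite[Lemma 2.1]{wwy}). Since $LG\gamma=0$, the function
$w=G^*\alpha\in L^2$ satisfies $(-\Delta+f^2)w=\mu w$. Thus $w=0$, and
$L\alpha=\mu\alpha$. $\Box$

\section{Fourier blocks}
\label{sec:block}

We now separate the angular variable.

\subsection{The operators $L_m$}

Describe a perturbation by four real functions $u=(u_1,u_2,u_3,u_4)$:
\[
  \xi=e^{in\theta}(u_1+iu_2),\qquad B=u_3\hat\theta-u_4\hat r.
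\]
Since $\nabla_A\psi=e^{in\theta}(f'\hat r+ibf\hat\theta)$, the integrand of
(\ref{eq:Qt}) equals
\begin{align*}
  |\partial_ru|^2
  &+\Big(\frac{\partial_\theta u_1}{r}-bu_2\Big)^2
   +\Big(\frac{\partial_\theta u_2}{r}+bu_1\Big)^2
   +\frac{(\partial_\theta u_3-u_4)^2+(\partial_\theta u_4+u_3)^2}{r^2}\\
  &+(\lambda f^2-k)u_1^2+(f^2-k)u_2^2+f^2(u_3^2+u_4^2)
   -4bf\,u_1u_3-4f'u_2u_4.
\end{align*}
Expand $u$ in a Fourier series,
\begin{equation}
\label{eq:fourier}
  u=\Re\sum_{m\geq0}
  \big(U_1^{(m)},\,iU_2^{(m)},\,U_3^{(m)},\,iU_4^{(m)}\big)(r)\,e^{im\theta},
\end{equation}
in which the term $m=0$ is taken to be real. By Parseval's identity, for
$\alpha\in C_c^\infty(\R^2\setminus\{0\})$,
\begin{equation}
\label{eq:sum}
  \tilde Q(\alpha)=2\pi\,q_0(U^{(0)})+\pi\sum_{m\geq1}q_m(U^{(m)}).
\end{equation}
Here
\[
  q_m(U)=\int_0^\infty\big(|U'|^2+\bar U\cdot V_mU\big)\,r\,dr
\]
is the form of the differential operator $L_m=-\Delta_r+V_m$, with
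\[
  V_m=\frac{m^2}{r^2}+\begin{pmatrix}
  b^2-k+\lambda f^2 & -2mb/r & -2bf & 0\\
  -2mb/r & b^2-k+f^2 & 0 & -2f'\\
  -2bf & 0 & r^{-2}+f^2 & -2m/r^2\\
  0 & -2f' & -2m/r^2 & r^{-2}+f^2
  \end{pmatrix}.
\]
No off-diagonal entry of $V_m$ is positive. We also record that
\begin{equation}
\label{eq:diff}
  V_m-V_1=\frac{m-1}{r^2}\,(m+1-2S),\qquad
  SU=(rb\,U_2,\;rb\,U_1,\;U_4,\;U_3).
\end{equation}
The modes $T_1$ and $T_2$ have only an $m=1$ term in (\ref{eq:fourier}). Their
coefficients are $T$ and $-iT$ respectively, where
\[
  T=(f',\;bf,\;h,\;h).
\]

\subsection{Reduction to the blocks}

By a {\em test function} we mean an element of $C_c^\infty((0,\infty);\C^4)$,
and $q_m\geq0$ refers to test functions. A {\em null vector} of $q_m$ is a limit
in $H^1_{loc}(0,\infty)$ of a sequence of test functions along which $q_m$ tends
to zero. We write $q_m>0$ if $q_m\geq0$ and its only null vector is $0$.

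\begin{prop}
\label{prop:blocks}
\mbox{}
\begin{enumerate}
\item Suppose that $q_m>0$ for all $m\neq1$, that $q_1\geq0$, and that every
null vector of $q_1$ lies in $\C T$. Then the vortex is stable.
\item If $q_m(U)<0$ for some $m\geq1$ and some test function $U$, then the
vortex is unstable.
\end{enumerate}
\end{prop}
{\em Proof:}
The second statement is immediate from (\ref{eq:sum}) and
proposition~\ref{prop:gauge}. For the first, recall that
$C_c^\infty(\R^2\setminus\{0\})$ is dense in $H^1(\R^2)$. As $\tilde Q$ is
continuous on $H^1$, (\ref{eq:sum}) gives $\tilde Q\geq0$. Suppose
$\tilde Q(\alpha)=0$, and approximate $\alpha$ from this dense set. Every term
of (\ref{eq:sum}) tends to zero along the approximating sequence, so the $m$-th
coefficient of $\alpha$ is a null vector of $q_m$. Therefore
$\alpha\in{\rm span}\{T_1,T_2\}$, and proposition~\ref{prop:gauge} applies.
$\Box$

\section{The fundamental vortices}
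\label{sec:fund}

This section settles the blocks $m=0$ and $m=1$ for all $n$ and $\lambda$, and
deduces the first part of theorem~\ref{thm:main}. Inequalities between vectors
are meant componentwise, at every point of $(0,\infty)$.

\subsection{The ground state identity}

Nothing is assumed about the behaviour of $W$ at $0$ or $\infty$ in the next
lemma.

\begin{lemma}
\label{lem:gs}
Let $W:(0,\infty)\to\R^4$ be smooth, with $W>0$. For a test function $U$, put
$v_j=U_j/W_j$. Then
\begin{multline}
\label{eq:gs}
  q_m(U)=\int_0^\infty\Big\{\sum_jW_j^2|v_j'|^2
  +\sum_{j<l}|(V_m)_{jl}|\,W_jW_l\,|v_j-v_l|^2\\
  +\sum_jW_j(L_mW)_j|v_j|^2\Big\}\,r\,dr.
\end{multline}
If moreover $L_mW\geq0$, then $q_m\geq0$, and each null vector $U$ of $q_m$ has
the following properties:
\begin{enumerate}
\item $U_j\,(L_mW)_j\equiv0$ for every $j$;
\item $U\in\C W$, provided $m\geq1$.
\end{enumerate}
\end{lemma}
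{\em Proof:}
An integration by parts gives
\[
  \int_0^\infty|U_j'|^2\,r\,dr
  =\int_0^\infty\big(W_j^2|v_j'|^2-W_j(\Delta_rW_j)|v_j|^2\big)\,r\,dr.
\]
In the off-diagonal part of $\bar U\cdot V_mU$, substitute
$2\Re(\bar v_jv_l)=|v_j|^2+|v_l|^2-|v_j-v_l|^2$. This proves (\ref{eq:gs}).

If $L_mW\geq0$, all terms of the integrand are non-negative. Passing to the
limit on compact intervals, we see that they all vanish for a null vector. The
third sum gives the first property. The first sum makes each $v_j$ constant.
For $m\geq1$ the second sum makes these constants equal, because the entries
$(1,2)$, $(1,3)$ and $(2,4)$ of $V_m$ do not vanish. $\Box$

\subsection{Translation and dilation}

\begin{prop}
\label{prop:01}
For all $n\geq1$ and $\lambda>0$,
\begin{equation}
\label{eq:01}
  L_1T=0,\qquad L_0(rT)=2f\,(k,\;h,\;bf,\;bf)>0.
\end{equation}
Consequently $q_0>0$, $q_1\geq0$, and the null vectors of $q_1$ lie in $\C T$.
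\end{prop}
{\em Proof:}
The first equation expresses translation invariance, and is easily checked
directly. As $k'=-\lambda ff'$ and $b'=-h-b/r$, the first component of $L_1T$
is the derivative of $-\Delta_rf+(b^2-k)f=0$. From (\ref{eq:bh}),
\[
  \Delta_rb=(r^{-2}+f^2)b,\qquad \Delta_rh=f^2h-2ff'b.
\]
By the first of these and (\ref{eq:f}), the second component of $L_1T$ is
$-2f'(b'+b/r+h)=0$. By the second, the last two components vanish.

Next, $L_1T=0$ and (\ref{eq:diff}) give
\[
  L_0(rT)=-2T'-\frac Tr+r(V_0-V_1)T=2\Big(\frac{ST}{r}-T'-\frac Tr\Big).
\]
Here $ST/r=(b^2f,\,bf',\,h/r,\,h/r)$, while (\ref{eq:f}) and (\ref{eq:bh}) yield
\[
  T'+\frac Tr=\Big(b^2f-kf,\;\;bf'-hf,\;\;\frac hr-f^2b,\;\;\frac hr-f^2b\Big).
\]
This proves (\ref{eq:01}). Now apply lemma~\ref{lem:gs} with $W=rT$ for $m=0$,
and with $W=T$ for $m=1$. $\Box$

\subsection{Proof of stability for $n=\pm1$}

If $n=1$, then $0<rb<1$, so the symmetric matrix $S$ satisfies $S\leq1$. For
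$m\geq2$, (\ref{eq:diff}) and $q_1\geq0$ give
\[
  q_m(U)\geq(m-1)^2\int_0^\infty\frac{|U|^2}{r^2}\,r\,dr,
\]
and so $q_m>0$. The first part of theorem~\ref{thm:main} now follows from
propositions~\ref{prop:blocks} and~\ref{prop:01}. $\Box$

\section{The higher-degree vortices}
\label{sec:high}

It remains to treat the blocks $m\geq2$ for $n\geq2$. The translational mode can
be written as $T=(gb,fb,h,h)$, where $g=f'/b$. We keep the factors $g$ and $f$,
and replace $(b,h)$ by a solution of
\begin{equation}
\label{eq:chi}
  \chi'+\frac mr\,\chi=-\beta,\qquad \beta'-\frac{m-1}{r}\,\beta=-f^2\chi,
\end{equation}
a system which reduces to (\ref{eq:bh}) when $m=1$. Differentiation shows that
its solutions satisfy
\begin{equation}
\label{eq:chi2}
  \Delta_r\chi=\Big(\frac{m^2}{r^2}+f^2\Big)\chi,\qquad
  \Delta_r\beta=\Big(\frac{(m-1)^2}{r^2}+f^2\Big)\beta-2ff'\chi.
\end{equation}

\subsection{A positive solution}

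\begin{lemma}
\label{lem:chi}
For each $m\geq2$, the system (\ref{eq:chi}) has a solution on $(0,\infty)$ with
\[
  \chi>0,\qquad \beta>0,\qquad b'\chi-b\chi'>0.
\]
If $m\leq n$, then $f\chi$ and $\beta$ are bounded.
\end{lemma}
{\em Proof:}
In the variables $y=r^m\chi$ and $z=r^{1-m}\beta$, the system reads
\begin{equation}
\label{eq:yz}
  y'=-r^{2m-1}z,\qquad z'=-r^{1-2m}f^2y.
\end{equation}
We use a classical argument of Kneser. For $R>1$, the solution with
$y(R)=z(R)=1$ is positive on $(0,R]$. Rescale it so that $y(1)+z(1)=1$, and let
$R\to\infty$ along a sequence for which the data at $r=1$ converge. The limit is
a non-zero solution whose components are non-negative and non-increasing on
$(0,\infty)$. If one component had a zero, it would vanish from there on, and by
(\ref{eq:yz}) so would the other. Hence $y,z>0$.

By (\ref{eq:chi2}) and $\Delta_rb=(r^{-2}+f^2)b$,
\[
  \big[r(b'\chi-b\chi')\big]'=-(m^2-1)\frac{b\chi}{r}<0.
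\]
The expression in brackets tends to zero at infinity, because $b,b'$ decay
exponentially and $\chi,\chi'$ grow at most polynomially. So it is positive.

If $m\leq n$, the coefficients of (\ref{eq:yz}) are bounded near $r=0$, and so
the decreasing functions $y$ and $z$ are bounded on $(0,\infty)$. Thus
$f\chi=r^{-m}fy$ is bounded. So is $\beta=r^{m-1}z$, since
\[
  \frac{r^{2m}}{2m}\,z(r)\leq\int_0^rt^{2m-1}z(t)\,dt\leq y(0+).\qquad\Box
\]

\subsection{The sign of $L_mW^{(m)}$}

With $\chi$ and $\beta$ as in lemma~\ref{lem:chi}, define the positive vector
\[
  W^{(m)}=(g\chi,\;f\chi,\;\beta,\;\beta),\qquad g=f'/b.
\]

\begin{prop}
\label{prop:key}
For $m\geq2$ and $\lambda\neq1$,
\[
  L_mW^{(m)}=(s_m,0,0,0),\qquad s_m=\frac{2N}{b^3}\,(b'\chi-b\chi').
\]
In particular, $(1-\lambda)s_m>0$ on $(0,\infty)$.
\end{prop}
{\em Proof:}
The third and fourth components both equal
\[
  -\Delta_r\beta+\Big(\frac{(m-1)^2}{r^2}+f^2\Big)\beta-2ff'\chi,
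\]
which is zero by (\ref{eq:chi2}). By (\ref{eq:f}) and (\ref{eq:chi2}), the second
component is $-2f'(\chi'+m\chi/r+\beta)$, which is zero by (\ref{eq:chi}).

In the first component, the off-diagonal terms contribute
$-2bf(m\chi/r+\beta)=2bf\chi'$. Using (\ref{eq:chi2}) again, we find that this
component is
\begin{equation}
\label{eq:first}
  P\chi-2(g'-bf)\chi',\qquad
  P=-\Delta_rg+\big(b^2-k+(\lambda-1)f^2\big)g.
\end{equation}
The coefficients in (\ref{eq:first}) do not depend on $m$. The calculation
applies equally to $m=1$ and $(\chi,\beta)=(b,h)$, where the result is zero
because $L_1T=0$. Hence $Pb=2(g'-bf)b'$, and the first component equals
\[
  \frac{2(g'-bf)}{b}\,(b'\chi-b\chi').
\]
Finally, by (\ref{eq:f}) and (\ref{eq:bh}),
\[
  g'-bf=\frac{\Delta_rf}{b}+\frac{hf'}{b^2}-bf=\frac{N}{b^2}.
\]
The sign of $s_m$ follows from proposition~\ref{prop:sign} and
lemma~\ref{lem:chi}. $\Box$

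\subsection{Proof of stability and instability for $|n|\geq2$}

Let $\lambda<1$ and $m\geq2$. Then $L_mW^{(m)}\geq0$, with a strictly positive
first component. By lemma~\ref{lem:gs}, $q_m\geq0$, and any null vector is a
multiple of $W^{(m)}$ whose first component vanishes. Thus $q_m>0$, and the
vortex is stable by propositions~\ref{prop:blocks} and~\ref{prop:01}.

Let $\lambda>1$, and fix any $m$ with $2\leq m\leq n$.
Proposition~\ref{prop:sign} gives $g<f$, so $W^{(m)}$ is bounded by
lemma~\ref{lem:chi}. Choose a real $\zeta\in C_c^\infty(\R)$ equal to $1$ on
$[-1,1]$, and for $R\geq1$ set $\zeta_R(r)=\zeta(R^{-1}\log r)$. Then
$\zeta_R=1$ on $[1,2]$, and
$\int_0^\infty(\zeta_R')^2\,r\,dr=R^{-1}\int_\R(\zeta')^2$. Apply (\ref{eq:gs})
with $W=W^{(m)}$ and every $v_j$ equal to $\zeta_R$. Since $s_m<0$,
\begin{align*}
  q_m(\zeta_RW^{(m)})
  &=\int_0^\infty\big\{|W^{(m)}|^2(\zeta_R')^2+g\chi s_m\,\zeta_R^2\big\}\,r\,dr\\
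  &\leq\frac{C}{R}+\int_1^2g\chi s_m\,r\,dr,
\end{align*}
with $C$ independent of $R$. The right side is negative for large $R$, so the
vortex is unstable by proposition~\ref{prop:blocks}. Theorem~\ref{thm:main} is
proved. $\Box$

\end{document}
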